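\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\size}[1]{\left\vert {#1} \right\vert}
\newcommand{\seq}[1]{\langle {#1} \rangle}
\newcommand{\p}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\mathrm{dom}}

\title[Usuba's theorem on the mantle]{A short proof of Usuba's theorem on the mantle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

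\begin{abstract}
Usuba proved that if $\ka$ is extendible, then the $\ka$-mantle is the
smallest ground of $V$. We give a short proof based on a pigeonhole argument.
It uses no stationary sets, and it does not quote the downward directed
grounds theorem or Bukovsk\'y's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{ground} is an inner model $W$ of $\ZFC$ such that $V=W[G]$ for some
poset $\bbP\in W$ and some $(W,\bbP)$-generic $G$. It is a
\emph{$\ka$-ground} if $\bbP$ can be chosen of size $<\ka$.

\begin{define}[\cite{FHR}, \cite{Usuba}]
We write $\bbM$ for the intersection of the grounds, and $\bbM(\ka)$ for the
intersection of the $\ka$-grounds. These classes are the \emph{mantle} and
the \emph{$\ka$-mantle}.
\end{define}

A cardinal $\ka$ is \emph{extendible} if for each $\alpha>\ka$ there is an
elementary embedding $j$ from $V_\alpha$ into some $V_\beta$ with critical
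point $\ka$ and $j(\ka)>\alpha$. Both $\ka$ and $j(\ka)$ are then
inaccessible, so there is a proper class of inaccessible cardinals.
We give a new proof of the following theorem.

\begin{thm}[Usuba \cite{Usuba}]\label{main}
Let $\ka$ be an extendible cardinal. Then $\bbM(\ka)$ is the smallest ground
of $V$. In particular $\bbM=\bbM(\ka)$, and the mantle is a ground.
\end{thm}

The proof in \cite{Usuba} has two substantial ingredients. The first is the
downward directed grounds theorem \cite{DDG}, which supplies a ground
$W\subseteq\bbM(\ka)$. That theorem rests on Bukovsk\'y's characterization of
generic extensions, Kurepa's theorem on narrow trees, and the covering and
approximation properties. The second is the proof that $j[\la]\in W$ for an
extendibility embedding $j$ and a large $\la$. It uses a partition into
stationary sets, Solovay's definition of $j[\la]$ from the image of the
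partition, and the preservation of stationarity.

We keep Usuba's outline and replace both ingredients. The main point is that
$j[\la]$ is not needed. A single forcing condition decides $j$ on a large set
of ordinals, and any set we want to recover can first be copied into that set.
This argument takes up Section 3. The same pigeonhole principle, together
with Vop\v{e}nka's theorem, also produces the ground $W$. A reader who
grants the results quoted in \cite{Usuba} may skip Facts \ref{hom} and
\ref{vop}, Lemma \ref{factor}, and the proofs of Lemmas \ref{unique} and
\ref{below}.

\section{Some materials}

We work in $\ZFC$. For a class $C$ let $C_\alpha=C\cap V_\alpha$, and for a
function $f$ let $f[X]$ be the image of $X$. We quote three facts. The first
is needed even to state Theorem \ref{main}, and we use it only to treat grounds
as a definable family of classes.

\begin{fact}[Laver \cite{Laver}, Woodin; Fuchs-Hamkins-Reitz \cite{FHR}]
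For some formula $\varphi$, the grounds are exactly the classes
$\{x\mid\varphi(x,r)\}$, where $r$ ranges over all sets.
\end{fact}

The other two are textbook results, and we recall why they hold in the form
stated.

\begin{fact}\label{hom}
Let $\la$ be an uncountable cardinal, $U$ a $\la$-ground, and $g$ a
$(V,\Col(\om,\la))$-generic filter. If a set $x\subseteq U$ is definable in
$V[g]$ with parameters from $U$, then $x\in U$.
\end{fact}

Indeed, if $\size{\bbP}\le\la$ then $\bbP\times\Col(\om,\la)$ is forcing
equivalent to $\Col(\om,\la)$ (Lemma 26.7 in \cite{Jech}). So $V[g]$ is an
extension of $U$ by a weakly homogeneous poset.

For a function $e$ from an ordinal to the ordinals, $\HOD_e$ is the class of
sets hereditarily definable from $e$ and ordinals. It is an inner model of
$\ZFC$ containing $e$.

\begin{fact}[Vop\v{e}nka; see Theorem 15.46 in \cite{Jech} and its proof]
\label{vop}
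Let $a$ be a subset of an ordinal $\nu$. There are a poset $\bbQ\in\HOD_e$,
whose domain is an ordinal of cardinality at most $2^{2^{\size{\nu}}}$, and a
$(\HOD_e,\bbQ)$-generic $H$ such that $a\in\HOD_e[H]$ and $H$ is ordinal
definable from $e$ and $a$.
\end{fact}

Here $\bbQ$ is the canonical copy on an ordinal of the family of nonempty
subsets of $\p(\nu)$ which are ordinal definable from $e$, ordered by
inclusion. The filter $H$ corresponds to those members which contain $a$.

Let $\mu<\theta$ be inaccessible. A \emph{$\mu$-ground of $V_\theta$} is a
transitive model $N\subseteq V_\theta$ of $\ZFC$ such that $V_\theta=N[G]$ for
some poset $\bbP\in N_\mu$ and some $(N,\bbP)$-generic $G$. For a
$\mu$-ground $W$ of $V$ we may likewise take the poset in $W_\mu$. Then
$W_\theta$ is a model of $\ZFC$ and $W[G]_\theta=W_\theta[G]$. Thus:
\begin{itemize}
\item[$(*)$] If $W$ is a $\mu$-ground of $V$, or of $V_\eta$ for an
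inaccessible $\eta>\theta$, then $W_\theta$ is a $\mu$-ground of $V_\theta$,
with the same poset and the same generic filter.
\end{itemize}

Our basic tool is a folklore pigeonhole principle. Hamkins-Woodin \cite{HW},
for example, use it in their study of embeddings in small forcing extensions.

\begin{lemma}\label{pigeon}
Suppose $V=W[G]$, where $G$ is $(W,\bbP)$-generic, and let
$\delta>\size{\bbP}$ be an infinite regular cardinal. Every set
$A\subseteq W$ of size $\delta$ has a subset of size $\delta$ which belongs
to $W$.
\end{lemma}

\begin{proof}
Take $Y\in W$ with $A\subseteq Y$, and a name $\dot A\in W$ for $A$. Each set
$A_p=\{y\in Y\mid p\Vdash\check y\in\dot A\}$ belongs to $W$, and
$A=\bigcup_{p\in G}A_p$. So $\size{A_p}=\delta$ for some $p\in G$.
\end{proof}

The next lemma writes any set of ordinals as the preimage of a small set under
a function common to many grounds. Building a chain which visits each model
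cofinally often is an idea from Hamkins' uniqueness theorem (see \cite{Laver},
and \cite{Sch} for a version using the pigeonhole principle) and from
\cite{DDG}. We apply it to equivalence relations instead of covering sets.

\begin{lemma}\label{factor}
Let $\mu$ be inaccessible, $\calW$ a nonempty family of fewer than $\mu$ many
$\mu$-grounds, and $X$ a subset of an ordinal $\alpha$. There are $\nu<\mu$
and a function $e:\alpha\to\nu$ such that $e\in\bigcap\calW$ and
$X=e^{-1}[e[X]]$.
\end{lemma}

\begin{proof}
Call an equivalence relation on $\alpha$ \emph{coarse} if it has fewer than
$\mu$ classes. Since $\mu$ is inaccessible, an intersection of fewer than
$\mu$ coarse relations is coarse.

Every $W\in\calW$ contains a coarse refinement of any given coarse relation.
To see this, let $V=W[G]$ with $G\subseteq\bbP\in W_\mu$. Take $\rho<\mu$ and
$c:\alpha\to\rho$ whose fibers are the given classes, and a name $\dot c\in W$
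for $c$. The function
\[
\beta\mapsto\{\seq{p,i}\in\bbP\times\rho\mid
p\Vdash\dot c(\check\beta)=\check\imath\}\qquad(\beta<\alpha)
\]
belongs to $W$ and takes fewer than $\mu$ values. Its value at $\beta$,
together with $G$, determines $c(\beta)$. So its fibers give the refinement.

Fix an infinite regular $\delta<\mu$ such that $\size{\calW}<\delta$ and all
members of $\calW$ are $\delta$-grounds. List $\calW$ as
$\seq{W^\xi\mid\xi<\delta}$, with each member occurring $\delta$ times.
Recursively choose a coarse $E_\xi\in W^\xi$ which refines all earlier
$E_\zeta$ and separates $X$ from $\alpha\setminus X$. Then
$E=\bigcap_{\xi<\delta}E_\xi$ is coarse, and $X$ is a union of $E$-classes.

Let $W\in\calW$. By Lemma \ref{pigeon}, applied to
$\{\seq{\xi,E_\xi}\mid W^\xi=W\}$, a cofinal subsequence of our decreasing
sequence belongs to $W$. Its intersection is $E$, so $E\in W$. Now let $e$
number the $E$-classes in the order of their least elements.
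\end{proof}

A form of Hamkins' uniqueness theorem follows at once.

\begin{lemma}\label{unique}
Let $\mu$ be inaccessible, and let $W$ and $U$ be $\mu$-grounds. If
$W_\mu\subseteq U$, then $W\subseteq U$. In particular $W$ is determined by
$W_\mu$, and there are at most $2^\mu$ many $\mu$-grounds.
\end{lemma}

\begin{proof}
Let $X\in W$ be a set of ordinals, and take $e\in W\cap U$ as in Lemma
\ref{factor}. Then $e[X]\in W_\mu\subseteq U$, so $X=e^{-1}[e[X]]\in U$. This
suffices, since every element of $W$ is coded by a set of ordinals in $W$.
\end{proof}

Next we pass from grounds of $V_\theta$ to grounds of $V$. This step is
essentially the argument for Lemma \mbox{2.9(3)} of \cite{Usuba}, on the
$\ka$-mantle of $V_\theta$.

\begin{lemma}\label{global}
Suppose there is a proper class of inaccessible cardinals, and let $\mu$ be
one of them. For all sufficiently large inaccessible $\theta$, every
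$\mu$-ground of $V_\theta$ equals $W_\theta$ for some $\mu$-ground $W$ of $V$.
\end{lemma}

\begin{proof}
For inaccessible $\theta>\mu$, let $T_\theta$ be the set of triples
$\seq{N_\mu,\bbP,G}$ such that $\bbP$ and $G$ witness that $N$ is a
$\mu$-ground of $V_\theta$. By $(*)$ these sets decrease as $\theta$ grows,
so they are constant from some point on. Take $\theta$ beyond that point, and
let $N$ be a $\mu$-ground of $V_\theta$, witnessed by $\bbP$ and $G$.

For each inaccessible $\eta\ge\theta$, some $\mu$-ground $N^\eta$ of $V_\eta$
gives the same triple $\seq{N_\mu,\bbP,G}$. It is unique by Lemma \ref{unique}
applied in $V_\eta$. Hence $N^\theta=N$, and $(N^{\eta'})_\eta=N^\eta$ for
$\eta<\eta'$ by $(*)$. So $W=\bigcup_\eta N^\eta$ is a transitive, almost
universal class closed under the G\"odel operations, and therefore an inner
model of $\ZF$ (Theorem 13.9 in \cite{Jech}). It satisfies choice because each
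$N^\eta$ does. Finally, $G$ is $(W,\bbP)$-generic,
$W[G]=\bigcup_\eta V_\eta=V$, and $W_\theta=N$.
\end{proof}

The last lemma is the case of downward directedness that we need. The use of
$\HOD$ of a collapse extension follows the generic $\HOD$ of \cite{FHR}.
Goldberg \cite{Goldberg} also obtains a ground from Vop\v{e}nka's theorem, for
a different inner model.

\begin{lemma}\label{below}
Suppose there is a proper class of inaccessible cardinals, and let $\la$ be
one of them. Then some ground is included in $\bbM(\la)$.
\end{lemma}

\begin{proof}
Fix an inaccessible $\mu>\la$, and an inaccessible $\theta>\mu$ for which
Lemma \ref{global} holds. Let $X\subseteq\theta$ code a relation isomorphic
to $\seq{V_\theta,\in}$. There are at most $2^\la<\mu$ many $\la$-grounds, so
Lemma \ref{factor} gives $\nu<\mu$, a function $e:\theta\to\nu$ in
$\bbM(\la)$, and $a\subseteq\nu$ with $X=e^{-1}[a]$.

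Let $g$ be $(V,\Col(\om,\la))$-generic, and put $N=\HOD_e^{V[g]}$. By Fact
\ref{hom} and $\in$-induction, $N$ is included in every $\la$-ground of $V$.
Apply Fact \ref{vop} in $V[g]$, where $\mu$ is still inaccessible, to get
$\bbQ\in N$ of rank $<\mu$ and an $(N,\bbQ)$-generic $H$ with $a\in N[H]$.
Since $H$ is ordinal definable from $e$ and $a$, Fact \ref{hom} with $U=V$
gives $H\in V$. Thus $X\in N[H]\subseteq V$, and so
$V_\theta=N[H]_\theta=N_\theta[H]$.

We have shown that, in $V$, there is a $\mu$-ground of $V_\theta$ included in
$\bbM(\la)$. By Lemma \ref{global} it equals $W_\theta$ for some $\mu$-ground
$W$ of $V$. Every $\la$-ground is a $\mu$-ground which includes $W_\mu$, so it
includes $W$ by Lemma \ref{unique}.
\end{proof}

\section{The proof}

A set $X\subseteq V_\ka$ can be read off from $j(X)$ when $\ka$ is the critical
point of $j$. This is used in Theorem 3.9 of Schlutzenberg \cite{Sch}, which
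says that $\bbM(\ka)$ and $\bbM$ agree on $V_{\ka+1}$ when $\ka$ is
$\Sigma_2$-strong. Lemma \ref{pigeon} lets us treat sets of any rank almost as
directly.

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be any ground. It is a $\la$-ground for some inaccessible
$\la\ge\ka$, so Lemma \ref{below} gives a ground $W\subseteq\bbM(\ka)\cap U$.
It suffices to prove $\bbM(\ka)\subseteq W$, for then $\bbM(\ka)=W$ is a
ground included in $U$.

Since $\bbM(\ka)$ is transitive, we may argue by $\in$-induction. So suppose
$X\in\bbM(\ka)$ and $X\subseteq W$. Take $Y\in W$ with $X\subseteq Y$, and
write $V=W[G]$, where $G$ is $(W,\bbP)$-generic. Fix an inaccessible
$\theta>\ka$ such that $\bbP,Y\in V_\theta$ and Lemma \ref{global} holds at
$\theta$ for $\mu=\ka$. Let $j:V_{\theta+1}\to V_{j(\theta)+1}$ be elementary,
with $j(\ka)>\theta$. Note that $j(\ka)$ and $j(\theta)$ are inaccessible.

The function $j\restriction\theta$ is a subset of $W$ of size $\theta$. By
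Lemma \ref{pigeon}, there is $h\subseteq j\restriction\theta$ of size $\theta$
with $h\in W$. In $W$, choose an injection $f:Y\to\dom(h)$, and then let
$Z=f[X]$ in $V$. This is a bounded subset of $\theta$.

Every $\ka$-ground of $V$ contains $X$ and $f$, because
$f\in W\subseteq\bbM(\ka)$. Hence it contains $Z$. By the choice of $\theta$,
the set $Z$ belongs to every $\ka$-ground of $V_\theta$. This is a first-order
statement about $Z$ and $\ka$ in $V_{\theta+1}$, so $j(Z)$ belongs to every
$j(\ka)$-ground of $V_{j(\theta)}$. One of these is $W_{j(\theta)}$, by $(*)$
and because $\bbP\in V_{j(\ka)}$. Thus $j(Z)\in W$.

For $y\in Y$ we have $h(f(y))=j(f(y))$, so
\[
y\in X\iff f(y)\in Z\iff h(f(y))\in j(Z).
\]
Since $Y$, $f$, $h$ and $j(Z)$ all belong to $W$, so does $X$.
\end{proof}

Usuba \cite{Usuba} asked whether the mantle must even be a $\ka$-ground when
$\ka$ is extendible. Goldberg \cite{Goldberg2} showed that, relative to large
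cardinals, both answers are consistent.

\end{document}
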